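\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\K}{\mathbf{Ker}}
\newcommand{\ud}{\mathrm{d}}

\title[A short proof of the Fourth Moment Theorems]
{A Short Proof of the Fourth Moment Theorems for Markov Diffusion Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffusion generator, carr\'e du champ, chaos, Fourth Moment Theorem}
\subjclass[2020]{60F05, 60J35, 60J60}

\begin{document}

\begin{abstract}
Azmoodeh, Campese and Poly showed that four moments decide whether chaotic
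eigenfunctions of a Markov diffusion generator converge to a Gaussian, gamma or
beta law. We derive all three theorems, with no loss in the constants, from one
inequality for the carr\'e du champ which does not involve the target law and
whose proof takes two displayed lines. Orthogonal polynomials, characteristic
functions and estimates for Stein equations are not needed. We also correct the
moment condition for the beta law and a statement about homogeneous sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fourth Moment Theorem of Nualart and Peccati~\cite{NuPe} says that a
normalized sequence in a fixed Wiener chaos is asymptotically Gaussian exactly
when its fourth moments tend to $3$. Nualart and Ortiz-Latorre~\cite{NO} traced
this to the concentration of the carr\'e du champ $\Gamma$. Nourdin and Peccati
then obtained rates of convergence~\cite{NP1} and a version for gamma
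limits~\cite{NP2}. There are also combinatorial proofs, see~\cite{No}
and~\cite[Appendix~B]{Jo}. All these arguments are specific to Wiener space.

Ledoux~\cite{Le} moved the question to eigenfunctions of a general diffusion
generator $\LL$, and Azmoodeh, Campese and Poly~\cite{ACP} found a simple
hypothesis under which it can be answered: if $\LL X=-\lambda X$, the expansion
of $X^2$ should involve only eigenvalues of $-\LL$ up to a suitable level $\eta$.
Their main result concerns Gaussian, gamma and beta targets, each of which comes
with a polynomial $\tau$ of degree at most two. It bounds
$\E[(\Gamma(X)-\lambda\tau(X))^2]$ by a linear combination of four moments, and
states that convergence to the target is equivalent to this combination tending
to zero \cite[Theorems 3.2, 3.4, 3.6 and Corollaries 3.3, 3.5, 3.7]{ACP}.

The proof in~\cite{ACP} starts from the target. One writes
$\Gamma(X)-\lambda\tau(X)$ as the image under $\LL+\eta$ of a Hermite, Laguerre or
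Jacobi polynomial in $X$, compares $(\LL+\eta)^2$ with $\LL+\eta$, converts the
result into moments, and solves a differential equation for the limiting
characteristic function. The expositions~\cite{CP,APY} prove the Gaussian bound
in this way. Bourguin, Campese, Leonenko and Taqqu~\cite{BCLT} extend the method
to Pearson targets with four moments. They conclude by estimates for Stein
equations, which also give rates.

We leave the target out of the spectral argument. The operator $\LL(\LL+\lambda)$
annihilates $1$ and $X$, and its quadratic form at $X^2$ turns out to be exactly
$4\,\E[\Gamma(X)^2]$. It follows at once that
\begin{equation}\label{eq:key}
  \E\big[\Gamma(X)^2\big]\le(\eta-\lambda)\,\E\big[(X-s)^2\,\Gamma(X)\big]
  \qquad\text{for every } s\in\R .
\end{equation}
This shortens the proof in several ways.

\begin{itemize}
\item The three moment bounds follow from~\eqref{eq:key} by choosing $s$ and
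  expanding a square (Theorem~\ref{thm:bound}). No representation of
  $\Gamma(X)-\lambda\tau(X)$ has to be found or verified, and the moment
  computation is the integration of a quadratic polynomial. In the beta case,
  where~\cite{ACP} omits a long computation, this also corrects the printed
  formula.
\item One argument with two test functions identifies all three limits
  (Corollary~\ref{cor:fmt}). It replaces three Fourier arguments, one of which
  needs Kummer's function. Sufficiency of the moment condition is obtained
  without hypercontractivity.
\item The Wiener, Laguerre and Jacobi examples are checked together, on
  monomials. This gives the application stated as Theorem~1.1 in~\cite{ACP}:

\begin{theorem}\label{thm:mix}
Let $\xi_1,\xi_2,\dots$ be independent, each either standard Gaussian or a
centered gamma variable. Fix $d\ge1$ and consider polynomials
\[
  P_n=\sum_{i_1<\dots<i_d}a_n(i_1,\dots,i_d)\,\xi_{i_1}\cdots\xi_{i_d}.
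\]
If $\E P_n^2\to1$ and $\E P_n^4\to3$, then $P_n\to\mathcal N(0,1)$ in law. The
converse holds if the shape parameters of the gamma variables are bounded away
from zero.
\end{theorem}

The last proviso is absent from~\cite{ACP}, but the converse is false without it
(Section~\ref{s:mixed}).
\end{itemize}

The case $s=0$, $\eta=2\lambda$ of~\eqref{eq:key} is Ledoux's inequality
\cite[Corollary~7]{Le}, which he proved for his notion of chaos by means of
iterated gradients. The chaos hypothesis, and the idea of using it through a
termwise comparison of eigenvalues, belong to~\cite{ACP}. Quadratic forms on
polynomials in $X$ were used in \cite[Section~3]{AMMP} to treat Gaussian and gamma
limits together, and our identification of the limit is a form of Stein's
classical density characterization~\cite{St}. What we add is the
identity~\eqref{eq:identity} below and the free shift $s$ that it provides. For
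the Gaussian bound alone the saving is small, since the proof in
\cite[Proposition~4.4]{APY} is already short. The gain is that an argument of that
size now gives all three bounds.

\section{Main Results}

\subsection{Chaos of a diffusion generator}

The framework is that of~\cite{Le,ACP}. Let $(E,\mathcal F,\mu)$ be a probability
space, write $\E$ for integration against $\mu$, and put $m_k=\E X^k$. Let $\LL$
be a self-adjoint Markov generator on $L^2(\mu)$ such that $-\LL$ has discrete
spectrum $0=\lambda_0<\lambda_1<\cdots$. We denote by $J_k$ the orthogonal
projection onto $\K(\LL+\lambda_k)$ and set
\[
  V_\eta=\bigoplus_{\lambda_k\le\eta}\K(\LL+\lambda_k).
\]
The carr\'e du champ is $\Gamma(F,G)=\frac12(\LL(FG)-F\LL G-G\LL F)$, and
$\Gamma(F)=\Gamma(F,F)$. It satisfies $\E\,\Gamma(F,G)=-\E[F\LL G]$. The generator
is assumed to be diffusive, that is, $\Gamma(f(F),G)=f'(F)\Gamma(F,G)$ for
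smooth~$f$.

\begin{definition}
Let $0<\lambda\le\eta$. An eigenfunction $X$ with $\LL X=-\lambda X$ is
\emph{$\eta$-chaotic} if $X^2\in V_\eta$.
\end{definition}

A chaos eigenfunction of order $p\ge1$ in the sense of \cite[Definition~2.2]{ACP}
is the case $\lambda=\lambda_p$, $\eta=\lambda_{2p}$. It is then $\eta$-chaotic for
every $\eta\ge\lambda_{2p}$.

For an $\eta$-chaotic $X$, the definition of $\Gamma$ reads
\begin{equation}\label{eq:square}
  \LL(X^2)=2\Gamma(X)-2\lambda X^2 ,
\end{equation}
and integrating $\Gamma(f(X),X)=f'(X)\Gamma(X)$ gives
\begin{equation}\label{eq:ibp}
  \E[f'(X)\Gamma(X)]=\lambda\,\E[Xf(X)].
\end{equation}
In particular $m_1=0$. We use~\eqref{eq:ibp} only when $f'$ is bounded or $f$ is a
polynomial of degree at most three. All terms are then integrable, because
$X^2\in V_\eta$ and~\eqref{eq:square} give $X\in L^4$ and $\Gamma(X)\in L^2$.

\subsection{General inequality}

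\begin{theorem}\label{thm:key}
If $X$ is $\eta$-chaotic with eigenvalue $\lambda$, then~\eqref{eq:key} holds.
\end{theorem}

\begin{proof}
For $F\in V_\eta$ let $B(F)=\E[\LL F\,(\LL+\lambda)F]$, and write
$\Gamma=\Gamma(X)$. By~\eqref{eq:square}, and since
$3\,\E[X^2\Gamma]=\lambda\,\E X^4$ by~\eqref{eq:ibp},
\begin{equation}\label{eq:identity}
  B(X^2)=\E\big[(2\Gamma-2\lambda X^2)(2\Gamma-\lambda X^2)\big]=4\,\E[\Gamma^2].
\end{equation}
Now $B$ is the quadratic form of the symmetric operator $\LL(\LL+\lambda)$, which
annihilates $1$ and $X$. Hence $B(X^2)=B(Q)$ for $Q=(X-s)^2\in V_\eta$, and
\begin{equation}\label{eq:spectral}
  B(Q)=\sum_{\lambda_k\le\eta}(\lambda_k-\lambda)\,\lambda_k\|J_kQ\|_2^2
  \le(\eta-\lambda)\sum_{\lambda_k\le\eta}\lambda_k\|J_kQ\|_2^2 .
\end{equation}
The last sum is $-\E[Q\LL Q]=\E\,\Gamma(Q)=4\,\E[(X-s)^2\Gamma]$.
\end{proof}

\section{Fourth Moment Theorems for the Three Targets}

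Let $Z$ be a Gaussian, gamma or beta variable minus its mean, and let
\[
  \tau(x)=c+bx-ax^2
\]
be the polynomial given in Table~\ref{tab}. Note that $a\ge0$ and $c>0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllccc}
\toprule
target & density, up to a factor & $\tau$ & $a$ & $b$ & $c$\\
\midrule
Gaussian & $\mathrm e^{-y^2/2}$ & $1$ & $0$ & $0$ & $1$\\
gamma & $y^{\nu-1}\mathrm e^{-y}$ & $y$ & $0$ & $1$ & $\nu$\\
beta & $y^{\alpha-1}(1-y)^{\beta-1}$ & $\frac{y(1-y)}{\alpha+\beta}$ &
  $\frac1{\alpha+\beta}$ & $\frac{\beta-\alpha}{(\alpha+\beta)^2}$ &
  $\frac{\alpha\beta}{(\alpha+\beta)^3}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Here $\nu,\alpha,\beta>0$, and $y$ stands for $x$, $x+\nu$ and
$x+\frac{\alpha}{\alpha+\beta}$, respectively.}
\label{tab}
\end{table}

In each case $Z$ takes its values in the open interval $I=\{\tau>0\}$, where its
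density $w$ is smooth, positive and satisfies $(\tau w)'=-xw$. For a polynomial
$f$, the function $\tau wf$ tends to zero at both ends of $I$, so
\begin{equation}\label{eq:target}
  \E[\tau(Z)f'(Z)]=\E[Zf(Z)].
\end{equation}
The moment conditions are expressed by the quartic polynomial
\begin{equation}\label{eq:M}
  M(x)=\tau(x)^2+\frac{1+4a}{3}\,x^4-2b\,x^3+\Big(\frac{b^2}{1+2a}-2c\Big)x^2 .
\end{equation}

\begin{theorem}\label{thm:bound}
Let $X$ be $\eta$-chaotic with eigenvalue $\lambda$, where $\eta=2(1+a)\lambda$.
Then
\begin{equation}\label{eq:bound}
  \E\big[(\Gamma(X)-\lambda\tau(X))^2\big]\le\lambda^2\,\E M(X).
\end{equation}
Moreover, $\E M(Z)=0$.
\end{theorem}

\begin{proof}
Put $\kappa=1+2a$ and $s=b/\kappa$, so that $\eta-\lambda=\kappa\lambda$ and
$x-\tau'=\kappa(x-s)$. Let $G$ be the primitive, vanishing at $0$, of
\[
  \kappa(x-s)^2-2\tau=(1+4a)x^2-4bx+b^2/\kappa-2c .
\]
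Then $M=\tau^2+xG$. Expanding the square and using~\eqref{eq:key}, then
\eqref{eq:ibp}, we get
\[
  \E\big[(\Gamma(X)-\lambda\tau(X))^2\big]
  \le\lambda\,\E[G'(X)\Gamma(X)]+\lambda^2\,\E[\tau(X)^2]
  =\lambda^2\,\E M(X).
\]
For the last assertion, \eqref{eq:target} gives
$\E M(Z)=\E[(\tau^2+\tau G')(Z)]$. With $f=(x-s)\tau$ we have
$\tau^2+\tau G'=\kappa(x-s)^2\tau-\tau^2=xf-\tau f'$, and this has mean zero at
$Z$, again by~\eqref{eq:target}.
\end{proof}

\begin{corollary}[Fourth Moment Theorem]\label{cor:fmt}
Let each $X_n$ satisfy the hypothesis of Theorem~\ref{thm:bound}. The eigenvalue
and the generator may depend on $n$. Consider the assertions
\begin{enumerate}[(i)]
\item $X_n\to Z$ in law;
\item $\E M(X_n)\to0$.
\end{enumerate}
Then \textup{(ii)} implies \textup{(i)}. If $(X_n^4)$ is uniformly integrable,
then \textup{(i)} implies \textup{(ii)}.
\end{corollary}

\begin{proof}
Under (i) and uniform integrability, $\E M(X_n)\to\E M(Z)=0$.

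Assume (ii). Since $M$ is a quartic with positive leading coefficient,
$\sup_n\E X_n^4<\infty$. So $(X_n)$ is tight and $(X_n^2)$ is uniformly integrable.
Let $\rho$ be the limit law of a subsequence. If $f$ is smooth with bounded
derivative, then~\eqref{eq:ibp}, the Cauchy--Schwarz inequality
and~\eqref{eq:bound} give
\[
  \big|\E[X_nf(X_n)-\tau(X_n)f'(X_n)]\big|\le\|f'\|_\infty\sqrt{\E M(X_n)} ,
\]
and therefore $\int(xf-\tau f')\,\ud\rho=0$.

First take $f=h/(\tau w)$ with $h\in C_c^\infty(I)$. Then $\tau f'-xf=h'/w$, so the
measure $\rho/w$ has zero distributional derivative on $I$. Thus
$\rho=Cw\,\ud x$ on $I$ for some constant $C$. Next take $f(x)=x$, which gives
$\int(x^2-\tau)\,\ud\rho=0$. The integral over $I$ vanishes by~\eqref{eq:target}.
Outside $I$ the integrand is positive, because there $\tau\le0$ and $x\ne0$. Hence
$\rho$ is carried by $I$, so $C=1$ and $\rho$ is the law of $Z$.
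\end{proof}

In~\cite{ACP} the $X_n$ are bounded in $L^2$ and lie in one eigenspace, which is
assumed to be hypercontractive. They are then bounded in every $L^r$,
$r<\infty$, so (i) and (ii) are equivalent. It remains to read off the three
statements for a chaos eigenfunction $X$ of order $p$.

\subsection{Gaussian approximation}

If $\lambda_{2p}\le2\lambda_p$, the first row of Table~\ref{tab} gives
\[
  \E\big[(\Gamma(X)-\lambda_p)^2\big]\le\frac{\lambda_p^2}{3}\,(m_4-6m_2+3).
\]
With Corollary~\ref{cor:fmt}, this is \cite[Theorem~3.2 and Corollary~3.3]{ACP}.

\begin{remark}
The refinement recorded after \cite[Theorem~3.2]{ACP}, and credited there to
Nourdin, also follows from~\eqref{eq:identity}. Suppose that $\K\,\LL$ consists of
the constants. Take $s=0$ in~\eqref{eq:spectral}, and for the terms with $k\ge1$
use $(t-\lambda)t\le(\lambda+\lambda_1)t-2\lambda\lambda_1$, valid for
$\lambda_1\le t\le2\lambda$. This gives
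$4\,\E[\Gamma(X)^2]\le\frac43\lambda(\lambda+\lambda_1)m_4
-2\lambda\lambda_1(m_4-m_2^2)$, that is,
\[
  \operatorname{Var}\Gamma(X)\le
  \Big(\frac{\lambda^2}{3}-\frac{\lambda\lambda_1}{6}\Big)(m_4-3m_2^2).
\]
\end{remark}

\subsection{Gamma approximation}

If $\lambda_{2p}\le2\lambda_p$ and $Y=X+\nu$, the second row gives
\[
  \E\big[(\Gamma(Y)-\lambda_pY)^2\big]
  \le\frac{\lambda_p^2}{3}\,\big(m_4-6m_3+6(1-\nu)m_2+3\nu^2\big).
\]
With Corollary~\ref{cor:fmt}, this is \cite[Theorem~3.4 and Corollary~3.5]{ACP}.
(The eigenvalue condition is reversed by a misprint in the statement of that
theorem. Its proof and its corollary use the one above.)

\subsection{Beta approximation}

If $\lambda_{2p}\le2\lambda_p\frac{\alpha+\beta+1}{\alpha+\beta}$ and
$Y=X+\frac{\alpha}{\alpha+\beta}$, then, with $a,b,c$ from the third row,
\begin{multline*}
  \E\Big[\Big(\Gamma(Y)-\frac{\lambda_p}{\alpha+\beta}\,Y(1-Y)\Big)^2\Big]\\
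  \le\lambda_p^2\Big\{(1+a)\Big[\frac{1+3a}{3}\,m_4-2b\,m_3
  +2\Big(\frac{b^2}{1+2a}-c\Big)m_2\Big]+c^2\Big\}.
\end{multline*}
With Corollary~\ref{cor:fmt}, this is \cite[Theorem~3.6 and Corollary~3.7]{ACP},
with the moment expression corrected.

\begin{remark}
The expression printed in the arXiv text of~\cite{ACP} does not vanish at the
target: for $\alpha=\beta=1$ its value is $61/80$. The error lies only in the
omitted final computation. The proof there reaches the bound
$\eta\,\E[R\,(\LL+\eta)R]$, where $R$ is the quadratic polynomial in $X$ with
$(\LL+\eta)R=\Gamma(X)-\lambda\tau(X)$. By~\eqref{eq:square}, $R-Q/2$ is constant
for $Q=(X-b/(1+2a))^2$. That bound therefore exceeds the left side
of~\eqref{eq:bound} by $\frac14\sum_k\lambda_k(\eta-\lambda_k)\|J_kQ\|_2^2$. So does
ours, by~\eqref{eq:spectral}. Hence $\lambda^2\E M(X)$ is the exact value of the
bound obtained in~\cite{ACP}.
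\end{remark}

\section{Applications}

\subsection{Wiener, Laguerre and Jacobi structures}

Let $\mu$ be a finite product of centered laws from Table~\ref{tab} whose
polynomials $\tau_i$ have the same coefficient $a$, and let
\[
  \LL=\sum_i\big(\tau_i(x_i)\,\partial_i^2-x_i\,\partial_i\big).
\]
Up to translation and a constant factor, this is the Ornstein--Uhlenbeck,
Laguerre or mixed generator if $a=0$, and the Jacobi generator if
$a=1/(\alpha+\beta)$. These are the classical diffusion generators with discrete
spectrum and polynomial eigenfunctions, see~\cite{BGL}. The next lemma recovers
the examples of \cite[Section~4]{ACP}. The condition $a\ge1$ is the condition
$\alpha+\beta\le1$ found there.

\begin{lemma}\label{lem:poly}
If $a=0$ or $a\ge1$, every eigenfunction $X$ with eigenvalue $\lambda>0$ is
$2(1+a)\lambda$-chaotic.
\end{lemma}

\begin{proof}
Give the monomial $\prod_i x_i^{k_i}$ the weight $\sum_i\ell(k_i)$, where
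$\ell(k)=k+ak(k-1)$. The operator $-\LL$ multiplies a monomial by its weight and
adds monomials of smaller weight. So $-\LL$ is symmetric and triangular on the
finite-dimensional span $W_t$ of the monomials of weight at most $t$, and
$W_t\subset V_t$. Comparing the coefficients of a monomial of maximal weight in
$-\LL X=\lambda X$ shows that $X\in W_\lambda$. Finally,
\[
  \ell(j+k)=\ell(j)+\ell(k)+2ajk\le(1+a)\big(\ell(j)+\ell(k)\big).
\]
This is trivial if $a=0$, and follows from $\ell(k)\ge k^2$ if $a\ge1$. Hence
$X^2\in W_{2(1+a)\lambda}$.
\end{proof}

\subsection{Mixed case}\label{s:mixed}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $\LL$ be the generator above, with $a=0$, for the variables occurring in
$P_n$. Since $P_n$ is multilinear and homogeneous, $\LL P_n=-dP_n$. The first
assertion follows from Lemma~\ref{lem:poly} and Corollary~\ref{cor:fmt}.

The converse is a standard moment comparison. A centered gamma variable of shape
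$\nu$ has variance $\nu$ and sixth moment $15\nu^3+130\nu^2+120\nu$. So the proviso
gives a constant $K$ with $\|\xi_i\|_6\le K\|\xi_i\|_2$ for all $i$. By the
inequalities of Burkholder~\cite{Bu} and Minkowski, there is a universal constant
$A$ with $\|\sum_iD_i\|_6^2\le A\sum_i\|D_i\|_6^2$ for all martingale differences
$D_i$. Write $P_n=\sum_i\xi_iR_i$, where $R_i$ is a homogeneous sum of degree
$d-1$ in $\xi_1,\dots,\xi_{i-1}$. Independence and induction on $d$ give
\[
  \|P_n\|_6^2\le A\sum_i\|\xi_i\|_6^2\|R_i\|_6^2
  \le(AK^2)^d\sum_i\|\xi_i\|_2^2\|R_i\|_2^2=(AK^2)^d\|P_n\|_2^2 .
\]
By the Paley--Zygmund inequality, $P_n^2\ge\frac12\E P_n^2$ with probability at
least $\frac14(AK^2)^{-2d}$. A sequence $(P_n)$ that converges in law is therefore
bounded in $L^2$, hence in $L^6$, and its second and fourth moments converge to
those of the limit.
\end{proof}

\begin{remark}
The proviso cannot be dropped. Let $\xi_1$ be Gaussian and, for $n\ge2$, let
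$\xi_n$ be centered gamma of shape $n^{-4}$. Then $P_n=\xi_1+n\xi_n$ tends to
$\xi_1$ in $L^2$. Its fourth cumulant equals $6$ for every $n\ge2$, so
$\E P_n^4\to9$.
\end{remark}

\end{document}
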